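\documentclass[10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\E{\mathbb E}
\def\cA{\mathcal A}
\def\cP{\mathcal P}
\def\cE{\mathcal E}
\def\cR{\mathcal R}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Exact Thermodynamics of the Hopfield Network with Bounded Synapses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Hopfield-Parisi model the synapses are clipped after each pattern is learned, so that new memories replace old ones. The existing theory of this network assumes that the nonlinear part of the couplings acts as an independent Gaussian noise, and that replica symmetry holds. We solve the model without either assumption. We first prove the Gaussian replacement at every temperature, under a condition on Walsh coefficients which allows a synapse to depend on its whole history. We then obtain a Parisi-type formula for the pressure of the trained network at any prescribed overlap with a pattern of any age. The formula gives the exact freezing line and shows that the replica symmetric spin glass solution is incorrect. It also gives a sharp memory horizon, defined through free energy barriers. At each temperature $T<1$ the horizon is of order $A^2$ for a small synaptic bound $A$ and vanishes for a large one. It is asymptotic to $8\pi^{-2}A^2\ln(1/(A+T))$ as $A+T\to0$.
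\end{abstract}

\section{Introduction}

A Hopfield network \cite{hopfield} that receives too many patterns loses all of them \cite{ags}. Parisi \cite{parisi} proposed to avoid this by confining each coupling to an interval $[-A,A]$ during learning, and observed numerically that the recent patterns then stay retrievable. Van Hemmen, Keller and K\"uhn \cite{vhkk} analyzed this rule with the replica theory of nonlinear networks \cite{vh}, computing the weight left to a pattern of given age and the capacity at zero temperature. Recently Lepre \cite{lepre} described the network as an age-weighted Hopfield model plus a Sherrington-Kirkpatrick (SK) term, derived its replica symmetric (RS) pressure by interpolation, and computed the resulting phase diagram numerically.

Two steps in \cite{lepre} are stated there as assumptions. One is replica symmetry. The other, which follows an idea of Sompolinsky \cite{somp}, is the replacement of the nonlinear part of the couplings by independent Gaussian variables.

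For linear learning rules, replica symmetry is no longer needed. The pressure is now known for orthogonally invariant couplings, including Gaussian patterns \cite{oai,ccm1,ccm2}, and for the standard Hopfield model with binary patterns \cite{ali}; see also \cite{bd}. These results do not cover clipped synapses, whose nonlinear part is a deterministic function of the same patterns that carry the signal. The classical universality theorem \cite{ch} does not apply either, since it requires independent couplings. Gaussian equivalence is known for the spectrum of inner-product kernel matrices \cite{cs,ly}. However, the spectrum does not determine an Ising pressure, and Parisi's couplings depend on the order of the patterns, so they are not functions of an inner product.

Our first result proves the Gaussian replacement (Theorem~\ref{th:univ} and Proposition~\ref{pr:walsh}). It applies to any synaptic function whose residual Walsh coefficients are uniformly $o(N^{-1/2})$, under two moment conditions. We replace the couplings one neuron at a time, as is done with the samples in random feature models \cite{hl,ms}. The new ingredient is a central limit theorem for the cavity field that holds simultaneously for all neural configurations and needs no smoothness or symmetry of the rule.

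Our second result is the exact pressure of the trained network, with or without a constraint on the overlap with a target pattern (Theorem~\ref{th:pressure}). Here we combine the first result with the methods of \cite{ali,bm,ccm2}. The formula of \cite{lepre} comes from the constant trial paths of our variational problem.

Our third result concerns the phase diagram. We prove that the freezing line of \cite{lepre} is exact, while the RS spin glass solution is not (Theorem~\ref{th:Tg}). We also prove that the network has a sharp memory horizon, which depends non-monotonically on $A$, and we find its leading asymptotics (Theorem~\ref{th:horizon}).

Section~\ref{s:model} defines the model and Section~\ref{s:eff} proves the Gaussian replacement. Section~\ref{s:an} computes the pressure, Section~\ref{s:phase} treats the phase diagram, and Section~\ref{s:concl} lists what remains open. The interpolation and one analytic estimate are in the Appendix.

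\section{The model}\label{s:model}

There are $N$ neurons $\sigma_i=\pm1$ and $K$ patterns with independent uniform entries $\xi_i^\mu=\pm1$. The index $\mu=0,\dots,K-1$ is the age, and $\bm\xi_i=(\xi_i^\mu)_\mu$. Let $L$ be an integer and $\tau_\pm(l):=\max\{-L,\min\{l\pm1,L\}\}$. Starting from blank synapses, Parisi's rule produces
\begin{equation}\label{eq:rule}
J_{ij}=F(\bm\xi_i\circ\bm\xi_j),\qquad F(\bm s):=N^{-1/2}\,\tau_{s_0}\big(\tau_{s_1}(\cdots\tau_{s_{K-1}}(0))\big),
\end{equation}
where $\circ$ is the componentwise product. We let $N\to\infty$ with $L/\sqrt N\to A>0$ and $K/N\to\infty$, which is the stationary regime. All coupling matrices have zero diagonal.

The Mattis magnetizations are $m_\mu=N^{-1}\sum_i\xi_i^\mu\sigma_i$. We fix an inverse temperature $\beta=1/T\in(0,\infty)$ and a target pattern $\mu_0=\lfloor x_0N\rfloor$. For a Lipschitz function $U$ we define the pressure
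\begin{equation}\label{eq:A}
\cA_N(J,U):=\frac1N\ln Z,\qquad Z:=\sum_{\bm\sigma}\exp\Big(\frac\beta{\sqrt N}\sum_{i<j}J_{ij}\sigma_i\sigma_j+NU(m_{\mu_0})\Big).
\end{equation}
We write $\omega$ for the Gibbs average. Equilibrium corresponds to $U=0$. Other choices of $U$ select a value of the overlap and give access to metastable states.

The weight profile of \cite{vhkk} and the residual variance are
\begin{equation}\label{eq:Lambda}
\Lambda(x):=\frac8{\pi^2}\sum_{n\ \rm odd}\frac{e^{-n^2\pi^2x/(8A^2)}}{n^2},\qquad \sigma_\eta^2:=\frac{A^2}3-\int_0^\infty\Lambda(x)^2dx .
\end{equation}
The profile decreases strictly from $\Lambda(0)=1$, and $1-\Lambda(x)=O(\sqrt x)$. Integrating term by term and using $n^2+n'^2\ge2nn'$ gives $\int\Lambda^2\le256\pi^{-6}A^2(\sum_{n\ \rm odd}n^{-3})^2<0.3A^2$. Thus $\sigma_\eta^2>A^2/30$.

We shall often use the standard bound
\begin{equation}\label{eq:op}
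\E\Big\|\frac1N\sum_\mu d_\mu\big(\bm\xi^\mu\bm\xi^{\mu\top}-I\big)\Big\|_{\rm op}\le C\Big(\max_\mu|d_\mu|+\Big(\frac1N\sum_\mu d_\mu^2\Big)^{1/2}\Big).
\end{equation}
It holds for binary and for Gaussian patterns with an absolute constant $C$, and the norm exceeds the right side with probability at most $2e^{-N}$. It follows from Bernstein's inequality and a net of the sphere \cite[Sections 2.8 and 4.6]{versh}.

\section{From the learning rule to the effective model}\label{s:eff}

\subsection{The Gaussian replacement}

For a function $G$ on $\{-1,1\}^K$ with the uniform measure, let $\hat G(\rho):=\E[G(\bm s)\prod_{\mu\in\rho}s_\mu]$ be its Walsh coefficients \cite{od}. We consider sequences $G=G_N$ such that, for some $v\ge0$,
\begin{equation}\label{eq:H}
\sup_N\E|G|^3<\infty,\qquad \sqrt N\max_\rho|\hat G(\rho)|\to0,\qquad \max_\rho\big|\widehat{(G^2-v)}(\rho)\big|\to0 .
\end{equation}

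\begin{theorem}\label{th:univ}
Let $G$ satisfy \eqref{eq:H}, and let $(w_\mu)_{\mu<P}$ be uniformly bounded weights with $P=O(N)$. With $z_{ij}$ standard Gaussians, independent of each other and of the patterns, set
\[
J^G_{ij}:=\frac1{\sqrt N}\sum_{\mu<P}w_\mu\xi_i^\mu\xi_j^\mu+G(\bm\xi_i\circ\bm\xi_j),\qquad
J^z_{ij}:=\frac1{\sqrt N}\sum_{\mu<P}w_\mu\xi_i^\mu\xi_j^\mu+\sqrt v\,z_{ij}.
\]
Then $\E\,|\cA_N(J^G,U)-\E\cA_N(J^z,U)|\to0$ for all $\beta$, $x_0$ and Lipschitz $U$.
\end{theorem}

\begin{remark}
The second condition in \eqref{eq:H} cannot be weakened to boundedness. The function $G=s_0s_1s_2/\sqrt N$ satisfies the other two with $v=0$. For $w=0$ it gives a Mattis ferromagnet, whose pressure exceeds $\ln2$ when $\beta>1$.
\end{remark}

\subsection{The spectrum of the clipping rule}

\begin{proposition}\label{pr:walsh}
Let $\Lambda_\mu:=\sqrt N\hat F(\{\mu\})$. Then $|\Lambda_\mu|\le Ce^{-c\mu/N}$ and $\max_\mu|\Lambda_\mu-\Lambda(\mu/N)|\to0$. The residual $G:=F-N^{-1/2}\sum_\mu\Lambda_\mu s_\mu$ satisfies \eqref{eq:H} with $v=\sigma_\eta^2$.
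\end{proposition}

\begin{proof}
Let $c_n$ be the probability that a composition of $n$ random maps $\tau_\pm$ is not constant on $\{-L,\dots,L\}$. A block of $L^2$ signs has sum at least $2L$ with probability bounded below. In that case the trajectory from $-L$ reaches $L$, and by monotonicity all trajectories merge. Hence $c_n\le Ce^{-cn/N}$. Flipping $s_\nu$ changes $\sqrt NF$ by at most $2$, and changes nothing if the $\nu$ later maps merge all trajectories. Therefore $\sqrt N|\hat F(\rho)|\le c_\nu$ whenever $\nu\in\rho$.

Define $(O_\pm\phi)(l):=\frac12[\phi(\tau_+l)\pm\phi(\tau_-l)]$ and $\iota(l):=l$. Both operators contract the supremum norm, and $\|O_-O_+^n\iota\|_\infty\le1$ because $O_+^n\iota$ is $1$-Lipschitz. Let $\nu=\max\rho$. Averaging over $s_0,s_1,\dots$ in turn gives
\[
\sqrt N\hat F(\rho)=(O_+^{K-1-\nu}O_-\phi)(0).
\]
Here $\phi$ is obtained from $\iota$ by applying, for $\mu=0,\dots,\nu-1$, the operator $O_-$ if $\mu\in\rho$ and $O_+$ otherwise. The uniform law is invariant for the chain $O_+$, and the sum of $O_-\phi$ over all sites telescopes. So
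\begin{equation}\label{eq:tel}
\Big|\sqrt N\hat F(\rho)-\frac{\phi(L)-\phi(-L)}{2L+1}\Big|\le2c_{K-1-\nu}.
\end{equation}
If $|\rho|\ge2$ then $\|\phi\|_\infty\le1$. Thus $\sqrt N|\hat F(\rho)|\le\min\{c_\nu,L^{-1}+2c_{K-1-\nu}\}$, which vanishes uniformly in $\rho$. Also $\hat F(\emptyset)=0$, since $F$ is odd.

If $\rho=\{\nu\}$, then $\phi(L)=-\phi(-L)$ is the mean position of the chain after $\nu$ steps from $L$. For $\nu/N\to x$, the invariance principle shows that $\phi(L)/\sqrt N$ tends to the mean at time $x$ of a Brownian motion reflected in $[-A,A]$ and started at $A$. Its cosine expansion is $A\Lambda(x)$, as in \cite{vhkk}. With \eqref{eq:tel} and the exponential bound, this proves the claims on $\Lambda_\mu$.

The law of $F$ tends to the uniform law on $[-A,A]$, so $\E G^2\to\sigma_\eta^2$ by Parseval's identity. Khintchine's inequality bounds $\E|G|^3$. Finally, one sign flip changes $G$ by at most $4/\sqrt N$, so $|\widehat{G^2}(\rho)|\le C/\sqrt N$ for $\rho\neq\emptyset$.
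\end{proof}

By \eqref{eq:op}, discarding the weights with $\mu>\bar xN$ costs an error that vanishes as $\bar x\to\infty$. Theorem~\ref{th:univ} and Proposition~\ref{pr:walsh} therefore prove that the trained network and the effective model of \cite{lepre} have asymptotically the same pressure, for every $U$.

\subsection{The cavity field}

We now assume \eqref{eq:H}. Let $\mathcal T_\epsilon:=\{t\in[-1,1]^N:|t|^2\le\epsilon N\}$ and, for $\bm y\in\{-1,1\}^K$,
\[
\|J\|_\epsilon:=N^{-3/2}\sup_{t\in\mathcal T_\epsilon}\sum_i\Big|\sum_{j\ne i}J_{ij}t_j\Big|,\qquad
X_t(\bm y):=\frac1{\sqrt N}\sum_jt_jG(\bm y\circ\bm\xi_j).
\]
For a function $k$ on the cube, $[k]$ denotes the matrix with off-diagonal entries $k(\bm\xi_i\circ\bm\xi_j)$. The next proof uses decoupling and symmetrization, as in the sampling of cut norms \cite{rv}.

\begin{lemma}\label{le:cut}
Let $\Gamma:=\sup_{t\in\mathcal T_1}\big|\E_{\bm y}X_t^2-\|G\|_2^2|t|^2/N\big|$. Then $\E\Gamma\to0$ and $\limsup_N\E\|[G]\|_\epsilon\le12\sqrt{v\epsilon}$. Moreover $\E\|[G]\|_1^2$ is bounded.
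\end{lemma}

\begin{proof}
A sum over $i\ne j$ is four times the average, over subsets $I$ of sites, of the sum over $i\in I$, $j\notin I$. Fix $I$ and $(\bm\xi_j)_{j\notin I}$, and put $\phi_t=\sum_{j\notin I}t_jk(\cdot\circ\bm\xi_j)$. With independent signs $e_i$, symmetrization and the contraction principle \cite[Chapters 4 and 6]{lt} give
\[
\E\sup_{t}\sum_{i\in I}|\phi_t(\bm\xi_i)|\le N\sup_t\|\phi_t\|_2+2\,\E\sup_t\sum_{j\notin I}t_j\sum_{i\in I}e_i[k]_{ij}.
\]
Applying Cauchy-Schwarz to the last term, we obtain
\begin{equation}\label{eq:cut}
\E\|[k]\|_\epsilon\le\frac4{\sqrt N}\,\E\sup_{t\in\mathcal T_\epsilon}\Big\|\sum_jt_jk(\cdot\circ\bm\xi_j)\Big\|_2+8\sqrt\epsilon\,\|k\|_2 .
\end{equation}
First take for $k$ the convolution $G*G$, so that $\Gamma\le\sqrt N\|[k]\|_1$. Convolution with $G$ has norm $\lambda/\sqrt N$ on $L^2$, where $\lambda:=\sqrt N\max|\hat G|\to0$. So \eqref{eq:cut} gives
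\[
\E\Gamma\le4\lambda(\|G\|_2^2+\E\Gamma)^{1/2}+8\lambda\|G\|_2,
\]
and $\E\Gamma\to0$. Taking $k=G$ now gives the second claim. Resampling one $\bm\xi_i$ changes $\|[G]\|_1$ by $O(N^{-1/2})$ in $L^2$, so its variance is bounded by the Efron-Stein inequality.
\end{proof}

The neural configuration depends on the patterns, so we need a central limit theorem for $X_t$ that is uniform in $t$. We prove it by exposing the sites in order and discarding those that cause a large error. Discarding a positive fraction of sites is so unlikely that a union bound over $t$ is possible.

\begin{lemma}\label{le:clt}
Let $\mathcal D\subset\mathbb R$ be finite. Let $\mathcal W_N$ be a deterministic family of at most $e^{CN}$ complex functions on the cube, each bounded by one. Then, in probability,
\[
\max_{t\in\mathcal D^N,\ W\in\mathcal W_N}\Big|\E_{\bm y}\big[We^{\mathrm iX_t}\big]-e^{-v|t|^2/2N}\,\E_{\bm y}W\Big|\longrightarrow0 .
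\]
\end{lemma}

\begin{proof}
Fix $t$, $W$ and $\delta>0$, and write $G_j=G(\cdot\circ\bm\xi_j)$. Start from $W_0=W$. For $j=1,\dots,N$ set
\[
W_j':=W_{j-1}\exp\Big(\frac{\mathrm it_jG_j}{\sqrt N}+\frac{vt_j^2}{2N}\Big),\qquad \Delta_j:=\E_{\bm y}[W_j'-W_{j-1}].
\]
If $|\Delta_j|\le\delta/N$, put $W_j=W_j'$. Otherwise discard $j$ and put $W_j=W_{j-1}$. The function $W_{j-1}$ is bounded by a constant and is determined by $\bm\xi_1,\dots,\bm\xi_{j-1}$. By Taylor's formula,
\[
N\Delta_j=\mathrm it_j\sqrt N\,\E_{\bm y}[W_{j-1}G_j]-\tfrac12t_j^2\,\E_{\bm y}[W_{j-1}(G_j^2-v)]+O(N^{-1/2}).
\]
As functions of $\bm\xi_j$, the two averages are the convolutions of $W_{j-1}$ with $G$ and with $G^2-v$. By \eqref{eq:H} and Parseval's identity, $N\Delta_j\to0$ in $L^2(\bm\xi_j)$, uniformly in $j$, $t$, $W$ and the past. Given the past, $j$ is thus discarded with probability at most a deterministic $\pi_N\to0$.

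More than $\delta N$ sites are discarded with probability at most $2^N\pi_N^{\delta N}$. This is smaller than any exponential in $N$. Hence, with probability tending to one, at most $\delta N$ sites are discarded for every pair $(t,W)$.

On this event, let $t'$ be $t$ with the discarded entries set to zero. Summing the retained $\Delta_j$ gives
\[
\big|e^{v|t'|^2/2N}\E_{\bm y}[We^{\mathrm iX_{t'}}]-\E_{\bm y}W\big|\le\delta .
\]
Also $0\le|t|^2-|t'|^2\le C\delta N$ and $\E_{\bm y}|X_t-X_{t'}|\le C(\delta+\Gamma)^{1/2}$. We conclude by Lemma~\ref{le:cut}, since $\delta$ is arbitrary.
\end{proof}

\subsection{Proof of Theorem \ref{th:univ}}

Adding zero weights, we may assume $\mu_0<P$. Let $J^{(i)}$ agree with $J^z$ on the pairs that contain a site $\le i$, and with $J^G$ on the others. Then $J^{(0)}=J^G$ and $J^{(N)}=J^z$.

\emph{Large fields.} The norm $\|\cdot\|_\epsilon$ is at most $\sqrt{\epsilon/N}\|\cdot\|_{\rm op}$ and does not increase on passing to a principal submatrix. Lemma~\ref{le:cut}, \eqref{eq:op} and the norm bound for Wigner matrices give, uniformly in $i$,
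\begin{equation}\label{eq:hyb}
\E\|J^{(i)}\|_\epsilon\le C\sqrt\epsilon+o(1),\qquad \E\|J^{(i)}\|_1^2\le C .
\end{equation}
Let $H_j(\bm\sigma)$ be the local field, that is, half the difference between the values of the exponent in \eqref{eq:A} at $\sigma_j=\pm1$. We have $N^{-1}\sum_j|H_j|\le Y:=\beta\|J^{(i)}\|_1+\mathrm{Lip}(U)$. If $Y\le\epsilon M$, at most $\epsilon N$ fields exceed $M$ in modulus. Therefore
\[
\max_{\bm\sigma}\frac1N\sum_j(|H_j|-M)_+\le\beta\|J^{(i)}\|_\epsilon+C\epsilon+Y\bm 1_{\{Y>\epsilon M\}} .
\]
With $\epsilon=M^{-2/3}$, the mean of the right side is at most $CM^{-1/3}+o(1)$.

Write $Z=2Z'\omega'(\cosh H_j)$. Here $Z'$ and $\omega'$ belong to the system without $j$, whose exponent is the average of the original one over $\sigma_j=\pm1$. They depend neither on $\bm\xi_j$ nor on the couplings of $j$. Put $Y_j:=\ln\omega'(\cosh(|H_j|\wedge M))\in[0,M]$. By Jensen's inequality,
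\begin{equation}\label{eq:trunc}
0\le\ln\frac Z{2Z'}-Y_j=-\ln\omega\Big(\frac{\cosh(|H_j|\wedge M)}{\cosh H_j}\Big)\le\omega\big((|H_j|-M)_+\big).
\end{equation}

\emph{Replacing one neuron.} The models $J^{(i-1)}$ and $J^{(i)}$ coincide once site $i$ is removed. In the first, with $\bm y=\bm\xi_i$,
\[
H_i(\bm\sigma)=\bm a(\bm\sigma)\cdot\bm y+\beta\sqrt{v/N}\sum_{j<i}z_{ij}\sigma_j+\frac\beta{\sqrt N}\sum_{j>i}\sigma_jG(\bm y\circ\bm\xi_j).
\]
In the second, $G(\bm y\circ\bm\xi_j)$ is replaced by $\sqrt vz_{ij}$. The vector $\bm a(\bm\sigma)\in\mathbb R^P$ collects the Hebbian term and the contribution of $U$, which is a bounded multiple of $y_{\mu_0}$. It does not depend on $\bm y$, and $\max_{\bm\sigma}|\bm a|\le C$ with probability tending to one by \eqref{eq:op}.

Draw $n$ replicas from $\omega'$ and consider the vector $(H_i(\bm\sigma^1),\dots,H_i(\bm\sigma^n))$. Its law is tight in both models, by Lemma~\ref{le:cut}. In a fixed linear combination of its entries, the part that depends on $\bm y$ in the first model is $\bar{\bm a}\cdot\bm y+X_t(\bm y)$. Here $\bar{\bm a}$ lies in a ball of fixed radius, and the entries of $t$ lie in a fixed finite set. The ball has a $\delta$-net of size $e^{C_\delta N}$, and $\bar{\bm a}\mapsto e^{\mathrm i\bar{\bm a}\cdot\bm y}$ is $1$-Lipschitz into $L^2$. Lemma~\ref{le:clt}, applied to these functions, shows that the characteristic functions of the vector in the two models differ by $o(1)$, uniformly in $i$.

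By tightness, the same holds for the mean of any bounded continuous function of the vector. It therefore holds for each moment of $\omega'(\cosh(|H_i|\wedge M))$. Approximating the logarithm by polynomials on $[1,\cosh M]$, we find that the two values of $\E Y_i$ differ by $o(1)$.

\emph{Summation.} In $J^{(i-1)}$ site $i$ is exchangeable with the later sites, and in $J^{(i)}$ with the earlier ones. For $\epsilon N\le i\le(1-\epsilon)N$, the error in \eqref{eq:trunc} at $j=i$ thus has mean at most $CM^{-1/3}/\epsilon+o(1)$ in both models. By \eqref{eq:hyb}, the first and last $\epsilon N$ replacements together change $\E\cA_N$ by at most $C\sqrt\epsilon+o(1)$. Letting $N\to\infty$, then $M\to\infty$, then $\epsilon\to0$, we get $\E\cA_N(J^G,U)-\E\cA_N(J^z,U)\to0$.

Finally, expose $\bm\xi_1,\dots,\bm\xi_N$ in turn in the model $J^G$. The $j$-th martingale difference of $\ln Z$ equals that of $\ln(Z/2Z')$. By \eqref{eq:trunc}, it is a martingale difference bounded by $M$ plus an error. The $L^1$ norms of the errors sum to at most $N(CM^{-1/3}+o(1))$. Hence $\E|\cA_N-\E\cA_N|\le MN^{-1/2}+CM^{-1/3}+o(1)$, and $M$ is arbitrary. \qed

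\section{Analytical Results}\label{s:an}

\subsection{Order parameters}

A \emph{path} is a nonnegative, nondecreasing, right-continuous step function on $[0,1)$. Its \emph{law} is its distribution under Lebesgue measure. Let the path $h$ equal $h_l$ on $[\zeta_l,\zeta_{l+1})$, where $0=\zeta_0<\dots<\zeta_r=1$, and set $h_{-1}=0$. With $\theta$ a standard Gaussian, Parisi's recursion is
\begin{equation}\label{eq:rec}
\phi_{r-1}(b)=\ln2\cosh b,\qquad \phi_{l-1}(b)=\frac1{\zeta_l}\ln\E\exp\Big(\zeta_l\,\phi_l\big(b+\sqrt{h_l-h_{l-1}}\,\theta\big)\Big),
\end{equation}
the step $l=0$ being a plain expectation. For $|m|\le1$ we put
\[
\Phi_h(b):=\phi_{-1}(b)-\tfrac12h_{r-1},\qquad \ell_m(h):=\inf_b\{\Phi_h(b)-bm\}.
\]
We use three known facts.
\begin{itemize}
\item[(a)] $\Phi_h$ is even and $0\le\Phi_h''\le1$. Moreover $\Phi_h(b)$ is jointly convex in $b$ and in the law of $h$ \cite{ac}.
\item[(b)] The function $y\mapsto\Phi_h(\sqrt y)$ is concave \cite[Section 2]{ali}.
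\item[(c)] For each $m$ and $h$ there is a nondecreasing $\pi:[0,1)\to[0,1]$ such that $\ell_m(h')\le\ell_m(h)-\frac12\int\pi(h'-h)$ for all paths $h'$. In particular $\ell_m$ is concave, nonincreasing and Lipschitz in $L^1$. It is the limit per spin of the same recursion for many spins with independent fields and magnetization constrained to $m$. See \cite{bm} and \cite[Section 2.1]{ali}.
\end{itemize}

The overlap between replicas is described by a path $p\le1$. Define
\begin{equation}\label{eq:E}
\begin{gathered}
D_p(q):=1-\int_0^1\max\{p(u),q\}\,du,\qquad
\cR(y):=\sigma_\eta^2\,y+\int_0^\infty\frac{y\,\Lambda(x)^2}{1-y\Lambda(x)}\,dx,\\
\cE(p):=\frac\beta2\int_0^1\cR\big(\beta D_p(q)\big)\,dq ,
\end{gathered}
\end{equation}
with $\cE(p):=+\infty$ unless $\beta\Lambda(0)D_p(0)<1$.

The network may also align with $k$ patterns other than the target. This is described by a function $f:\{-1,1\}^k\to[-1,1]$, the magnetization of the sites where those patterns take given values. We write $\E f$ for its uniform average and $W(f):=\sum_{a\le k}\hat f(\{a\})^2$. Set
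\begin{equation}\label{eq:P}
S_f(p):=\sup_h\Big\{\E\,\ell_{f}(h)+\frac12\int_0^1ph\Big\},\qquad \cP(f):=\inf_p\big\{S_f(p)+\cE(p)\big\},
\end{equation}
\begin{equation}\label{eq:Sigma}
\Sigma(m):=\sup_{k\ge0}\ \sup_{f:\ \E f=m}\Big\{\frac\beta2W(f)+\cP(f)\Big\}.
\end{equation}
For constant $f\equiv m$ we write $S_m$ and $\cP(m)$.

If $p$ is constant on the intervals of a partition, the supremum in $S_f(p)$ can be restricted to paths $h$ with the same property. Indeed, let $\bar h$ be the average of $h$ on each interval. Then $\int p\bar h=\int ph$, and $\ell_m(h)\le\ell_m(\bar h)$ by (c) at $\bar h$ and Chebyshev's sum inequality.

\subsection{The pressure of the trained network}

\begin{theorem}\label{th:pressure}
Let $J$ be given by the clipping rule \eqref{eq:rule}. For all $A,\beta>0$ the function $\Sigma$ is continuous. For all $x_0\ge0$ and Lipschitz $U$,
\begin{equation}\label{eq:main}
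\cA_N(J,U)\ \longrightarrow\ \max_{|m|\le1}\Big\{U(m)+\frac\beta2\Lambda(x_0)m^2+\Sigma(m)\Big\}\qquad\text{in }L^1 .
\end{equation}
For $U=0$ the limit equals
\begin{equation}\label{eq:eq}
\cA(\beta,A)=\max_{0\le m\le1}\Big\{\frac\beta2m^2+\cP(m)\Big\}.
\end{equation}
\end{theorem}

Since $U$ is arbitrary, the configurations with overlap close to $m$ with a pattern of age $x$ have pressure
\[
\cA_x(m):=\tfrac\beta2\Lambda(x)m^2+\Sigma(m).
\]
The function $\Sigma$ does not depend on $x$. The observation of \cite{lepre} that age affects only the signal is thus exact.

\begin{remark}\label{rem:RS}
In the notation of \cite{lepre}, take $f\equiv\bar m$, $p\equiv\bar q$, $h\equiv\beta\bar p+\beta^2\sigma_\eta^2\bar q$ and $b=\beta\Lambda(x_0)\bar m$. The expression being optimized then becomes the RS pressure of that paper. The RS equations read
\[
\bar m=\E\tanh(b+\sqrt h\theta),\qquad \bar q=\E\tanh^2(b+\sqrt h\theta),\qquad h=\beta^2\cR'(\beta(1-\bar q))\,\bar q,
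\]
subject to $\beta(1-\bar q)<1$.
\end{remark}

The proof uses the corresponding formula for Gaussian patterns. Let $w$ be a nonincreasing step function on $[0,\infty)$ with bounded support. Define $\cP_w$ as $\cP$, with $w$ in place of $\Lambda$ in \eqref{eq:E} and with $\sigma_\eta$ unchanged. Put $\kappa:=\beta\sigma_\eta$.

\begin{proposition}\label{pr:gauss}
Split the sites into $2^k$ groups of size $(2^{-k}+o(1))N$. Let $\Omega_N$ be the set of configurations with prescribed group magnetizations, converging to $f$. For independent standard Gaussian vectors $\bm g^\mu$,
\[
\frac1N\E\ln\sum_{\bm\sigma\in\Omega_N}\exp\Big(\frac\beta{2N}\sum_\mu w(\tfrac\mu N)\big[(\bm g^\mu\cdot\bm\sigma)^2-N\big]+\frac\kappa{\sqrt N}\sum_{i<j}z_{ij}\sigma_i\sigma_j\Big)\longrightarrow\cP_w(f).
\]
The same holds if $o(N)$ patterns are omitted. Moreover, $\cP_w(f)$ is unchanged if $S_f(p)$ is replaced by $S_f^*(p)$, the same supremum restricted to $h\ge\kappa^2p/2$.
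\end{proposition}

These couplings are orthogonally invariant, and the form of the functional \eqref{eq:P} is taken from \cite{oai}, which also treats external fields by prescribing group magnetizations. We do not claim the functional as new. We need the constrained limit and the restriction on $h$, so we prove the proposition in Appendix~\ref{a:gauss}.

\subsection{Proof of Theorem \ref{th:pressure}}

\emph{Step profiles.} By Proposition~\ref{pr:gauss} and \eqref{eq:op},
\begin{equation}\label{eq:cont}
|\cP_w(f)-\cP_{w'}(f')|\le C\big(\|w-w'\|_\infty+\|w-w'\|_2+(\E|f-f'|)^{1/2}\big),
\end{equation}
uniformly in $k$ and in profiles bounded in $L^2\cap L^\infty$. For the last term, note that flipping $\epsilon N$ spins changes the exponent by $O(\sqrt\epsilon N)$ and can be done in $e^{O(\sqrt\epsilon N)}$ ways.

Choose step profiles $w^-$ and $w$ close to $\Lambda$ in $L^2\cap L^\infty$. We require $w^-\le\Lambda$ everywhere, $w(0)=1$, and $w\ge\Lambda$ on a long interval $[0,\bar x]$. From \eqref{eq:E},
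\[
\cP_{w^-}\le\cP\le\cP_w+\frac\beta2\int_{\bar x}^\infty\frac{\Lambda^2}{1-\Lambda}.
\]
Hence $\cP_w\to\cP$ uniformly in $k$ and $f$ as the approximation is refined. The same argument applies with $S_f^*$. Thus $\cP$ inherits the continuity in \eqref{eq:cont} and the last assertion of Proposition~\ref{pr:gauss}. Mixing $f$ with a constant $\pm1$ moves its mean from $m$ to $m'$ at $L^1$ distance $|m-m'|$, so $\Sigma$ is continuous.

By \eqref{eq:op}, Proposition~\ref{pr:walsh} and Theorem~\ref{th:univ}, it now suffices to treat $J^z$ with $v=\sigma_\eta^2$ and weights $w_\mu=w(\mu/N)$, the target keeping the weight $\Lambda(x_0)$. A gauge transformation makes the target equal to $(1,\dots,1)$. We absorb its energy in $\tilde U(m):=U(m)+\frac\beta2\Lambda(x_0)m^2$. Below, $\mu$ runs over the other patterns with $w_\mu>0$.

\emph{Separating the condensed patterns.} We adapt the strategy of \cite{ali}. Fix $\delta>0$ and a smooth even function $\psi$ such that $\psi(m)=m^2$ for $|m|\le\delta$, $0\le\psi''\le2$, $\psi''(m)=0$ for $|m|\ge2\delta$, and $|\psi'''|\le C/\delta$. For a set $I$ of $k$ patterns, let $Z_I$ be the partition function with $m_\mu^2$ replaced by $\psi(m_\mu)$ for all $\mu\notin I$.

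Outside an exponentially unlikely event, $\sum_\mu m_\mu^2\le C$ for every $\bm\sigma$. Each configuration then has at most $C/\delta^2$ overlaps larger than $\delta$ in modulus. So, for fixed $k\ge C/\delta^2$,
\[
\max_IZ_I\le Z\le\sum_IZ_I .
\]
The function $\ln Z_I$ is convex in the disorder, and its gradient is $O(\sqrt N)$ outside the same event. Concentration for convex Lipschitz functions \cite[Chapter 5]{versh}, applied to a convex Lipschitz extension, makes deviations of order $N$ exponentially unlikely. There are polynomially many sets $I$. Hence $\E\ln Z=\max_I\E\ln Z_I+o(N)$.

\emph{Making the other patterns Gaussian.} For $\mu\notin I$, interpolate with $\sqrt t\,\xi_i^\mu+\sqrt{1-t}\,g_i^\mu$. The first three derivatives of the exponent in one entry are $O(\delta\wedge|m_\mu|)$, $O(1/N)$ and $O(1/(\delta N^2))$. Therefore
\[
|\partial^3\ln Z_I|\le C\delta\,\omega(m_\mu^2)+C\delta/N+C/(\delta N^2).
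\]
Moving that entry by at most $2$ changes the Gibbs weights by a bounded factor and $m_\mu$ by at most $2/N$. Use Gaussian integration by parts, together with $|\E\xi\phi(\xi)-\E\phi'(\xi)|\le\sup_{[-1,1]}|\phi''|$ for a uniform sign $\xi$. The second-order terms cancel. Summing over $i$ and $\mu$ gives $|\frac d{dt}N^{-1}\E\ln Z_I|\le C\delta+o(1)$, with $C$ independent of $k$.

For Gaussian patterns, $\psi$ can be replaced back by the square at a cost $o(N)$. To see this, consider the model with squares. An orthogonal transformation among the Gaussian patterns of equal weight preserves their law and the Hamiltonian, and it rotates their vector of overlaps. That vector has bounded norm and dimension of order $N$. Hence $\E\,\omega(\max_{\mu\notin I}|m_\mu|>\delta)\to0$, and the ratio of the two partition functions tends to one in probability. Uniform integrability of the pressures follows from \eqref{eq:op}.

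\emph{The limit.} The patterns in $I$ split the sites into $2^k$ groups. The group magnetizations $f$ take polynomially many values. Up to $o(1)$, they give $m_{\mu_0}=\E f$ and $m_\mu=\hat f(\{\mu\})$ for $\mu\in I$. Proposition~\ref{pr:gauss} holds along every convergent sequence of magnetizations, hence uniformly. With concentration it gives
\[
\frac1N\E\ln Z_I=\max_f\Big\{\tilde U(\E f)+\frac\beta2\sum_{\mu\in I}w_\mu\hat f(\{\mu\})^2+\cP_w(f)\Big\}+O(\delta)+o(1).
\]
The best $I$ consists of patterns with $w_\mu=1$. Letting $k\to\infty$, then $\delta\to0$, then $w\to\Lambda$ proves \eqref{eq:main}.

For \eqref{eq:eq}, given $f\not\equiv0$ let $\bar m^2=\E f^2$. By Parseval's identity, $\Lambda(x_0)(\E f)^2+W(f)\le\bar m^2$. By (b), for every $b$,
\[
\E\,\ell_f(h)\le\E\,\Phi_h(bf/\bar m)-b\bar m\le\Phi_h(b)-b\bar m ,
\]
so $\cP(f)\le\cP(\bar m)$. Both bounds are equalities for $k=1$ and $f(s)=\bar ms$. \qed

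\section{The phase diagram}\label{s:phase}

\subsection{The freezing line}

Since $1-\Lambda(x)=O(\sqrt x)$, the derivative $\cR'(y)$ diverges as $y\to1$. There is thus a unique $\beta_g=1/T_g\in(0,1)$ such that
\[
\beta_g^2\cR'(\beta_g)=\beta_g^2\Big(\sigma_\eta^2+\int_0^\infty\frac{\Lambda(x)^2\,dx}{(1-\beta_g\Lambda(x))^2}\Big)=1 .
\]
This is the line predicted in \cite{lepre}. For $\beta<1$, let $\cA_{\rm erg}:=\ln2+\frac12\int_0^\beta\cR$.

\begin{theorem}\label{th:Tg}
We have $\cA=\cA_{\rm erg}$ for $T\ge T_g$ and $\cA<\cA_{\rm erg}$ for $1<T<T_g$. In particular $\cA$ is not analytic at $T_g$. At any temperature, every RS solution with $\bar m=0$ and $\bar q>0$ has RS pressure strictly larger than $\cP(0)$. For $1\le T<T_g$, no RS solution gives the true pressure.
\end{theorem}

\begin{proof}
By (a), $\ell_m\le\ell_0-m^2/2$. Hence $\cA=\cP(0)$ for $\beta\le1$. The path $p=0$ gives $\cP(0)\le\cA_{\rm erg}$ for $\beta<1$.

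The SK model at inverse temperature one has pressure $\ln2+\frac14$ \cite{alr}. Guerra's bound \cite{guerra} for that model therefore reads $\Phi_p(0)+\frac14\int p^2\ge\ln2$. Taking $h=p$ gives $S_0(p)\ge\ln2+\frac14\int p^2$. If $\beta\le\beta_g$, then $\beta^2\cR'\le1$ on $[0,\beta]$, so
\[
\cE(0)-\cE(p)\le\frac12\int(D_0-D_p)=\frac14\int p^2 .
\]
These two bounds give $\cP(0)\ge\cA_{\rm erg}$.

For $p\equiv q<1$, the supremum in $S_0$ is attained at the constant $h(q)$ that solves $\E\tanh^2(\sqrt h\theta)=q$. Thus
\[
\frac d{dq}(S_0+\cE)=\frac12h(q)-\frac12\beta^2\cR'(\beta(1-q))\,q .
\]
As $q\to0$ we have $h(q)\sim q$. For $\beta_g<\beta<1$ the derivative is negative at small $q>0$, so $\cA<\cA_{\rm erg}$.

Now let $q=\bar q>0$ solve the RS equations with $\bar m=0$. Its RS pressure is $S_0(q)+\cE(q)$. For $p_u=q\bm1_{[u,1)}$ the optimal $h$ vanishes on $[0,u)$, by (c). So
\[
S_0(p_u)=\sup_{h\ge0}\Big\{\frac1u\ln\E\big(2\cosh\sqrt h\theta\big)^u-\frac h2+\frac{(1-u)qh}2\Big\}.
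\]
For small $u$ the maximizers stay bounded, and at $u=0$ the maximizer $h=h(q)$ is unique. The right derivative at $u=0$ is therefore $\frac12\Var(\ln\cosh\sqrt h\theta)-\frac12qh$. For an even function of $\theta$, the Hermite expansion gives Poincar\'e's inequality with constant $\frac12$, strictly unless the function is quadratic. So the variance is less than $\frac12qh$, and the derivative is less than $-\frac14qh$. The derivative of $\cE(p_u)$ is $\frac14\beta^2\cR'(\beta(1-q))q^2=\frac14qh$. The sum is negative, so $\cP(0)<S_0(q)+\cE(q)$.

The last assertion follows because the RS equations force $\bar m=0$ when $\beta\le1$.
\end{proof}

\subsection{The memory horizon}

We call the age $x$ \emph{retrievable} if $\cA_x(m_1)<\cA_x(m_2)$ for some $0\le m_1<m_2\le1$. This is a finite temperature version of Newman's barrier criterion \cite{newman}. Under it, the boundary of $\{m_{\mu_0}>m_1\}$ carries an exponentially small fraction of the Gibbs weight of that set. A Metropolis dynamics started from the Gibbs measure conditioned on the set then stays in it for an exponentially long time. The horizon $x_c(A,T)$ is the supremum of the retrievable ages, and is zero if there are none.

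\begin{theorem}\label{th:horizon}
The age $x$ is retrievable if and only if
\[
\Lambda(x)>\Lambda_c:=\inf_{0\le m_1<m_2\le1}\frac{2T\,[\Sigma(m_1)-\Sigma(m_2)]}{m_2^2-m_1^2}.
\]
\begin{itemize}
\item[(i)] There is an absolute constant $c_0>0$ such that $\Lambda_c\ge\max\{T,c_0A\}$. Thus $x_c$ is finite, and no age is retrievable if $T\ge1$ or $A\ge1/c_0$.
\item[(ii)] For each $T<1$, the ratio $x_c/A^2$ stays between two positive constants as $A\to0$.
\item[(iii)] As $A+T\to0$,
\[
x_c=\frac{8A^2}{\pi^2}\Big[\ln\frac1{A+T}+O\Big(\ln\ln\frac1{A+T}\Big)\Big].
\]
\end{itemize}
\end{theorem}

\begin{proof}
The criterion follows from the form of $\cA_x$. By \eqref{eq:Lambda}, $\Lambda(x)e^{\pi^2x/(8A^2)}$ lies between $8/\pi^2$ and $1$, and $\Lambda$ depends only on $x/A^2$. So it suffices to bound $\Lambda_c$. In this proof $C$ denotes absolute constants.

(i) Let $\E f=m_2$, and split $f=f_e+f_o$ into its even and odd parts. Put $f_\lambda=\lambda f_e+f_o$ with $\lambda=m_1/m_2$. Then $|f_\lambda|\le1$, $\E f_\lambda=m_1$ and $W(f_\lambda)=W(f)$. Let $p$ attain $\cP(f_\lambda)$ up to an error $\epsilon\le1$, and put $D=D_p(0)=1-\int p$.

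We have $D\le\min\{1,T\}$. We also have $S_{f_\lambda}\ge0$ and $\cE(p)\ge\frac{\kappa^2}4(1-\int p^2)\ge\frac{\kappa^2}4D$. Proposition~\ref{pr:gauss} and \eqref{eq:op} give $\cP\le C(1+\beta+\beta A)$, so $D\le C(1+\beta+\beta A)/\kappa^2$. Use this bound when $A\ge1$ and $\beta A\ge1$, and the first bound otherwise. Since $\kappa^2>\beta^2A^2/30$, in all cases $D\le C/(\beta A)$.

Appendix~\ref{a:curv} shows that $\Phi_h''\le\max\{4/\kappa,8\pi D\}$ for every $h\ge\kappa^2p/2$. With (a), this gives $\Phi_h''\le1/\gamma$, where $\gamma=\max\{1,c_0\beta A\}$. The function $g(m)=\ell_m(h)+\frac\gamma2m^2$ is then even and concave. So
\[
\E g(f_\lambda)=\tfrac12\E\big[g(f_o+\lambda f_e)+g(f_o-\lambda f_e)\big]
\]
is even and concave in $\lambda$, and $\E g(f_\lambda)\ge\E g(f)$. It follows that
\[
\E\ell_{f_\lambda}(h)-\E\ell_f(h)\ge\frac\gamma2(1-\lambda^2)\E f_e^2\ge\frac\gamma2(m_2^2-m_1^2).
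\]
Hence $S_{f_\lambda}(p)\ge S_f^*(p)+\frac\gamma2(m_2^2-m_1^2)$. Add $\cE(p)$, recall that $S_f^*$ also yields $\cP(f)$, and let $\epsilon\to0$. Optimizing over $f$ gives $\Sigma(m_1)-\Sigma(m_2)\ge\frac\gamma2(m_2^2-m_1^2)$, that is, $\Lambda_c\ge T\gamma$.

(ii) For $0<y<1$, the constant path $p\equiv1-yT$ gives
\begin{equation}\label{eq:up}
\cP(f)\le\sup_{h\ge0}\Big\{\E\inf_b\big[\E_\theta\ln2\cosh(b+\sqrt h\theta)-bf\big]-\frac{yTh}2\Big\}+\frac{\beta A^2}{6(1-y)} .
\end{equation}
Let $m=\E f$. Choose $b=\beta(m+\sum_a\hat f(\{a\})s_a)$ and put $Y=b+\sqrt h\theta$. Then $\E[bf]=\beta(m^2+W(f))$ and $\E Y^2=\beta^2(m^2+W(f))+h$, and $Y$ is symmetric about $\beta m$. With $g_y(t):=\ln2\cosh t-yTt^2/2$, we obtain
\[
\cA_0(m)\le\max_t\frac{g_y(\beta m+t)+g_y(\beta m-t)}2+\frac{\beta A^2}{6(1-y)} .
\]
The function $g_1$ is maximal only at $\pm\beta m_\beta$, where $m_\beta>0$ is the Curie-Weiss magnetization. For $m=m_\beta/2$ and $y$ close to one, the first term is thus strictly less than $\max g_1$. On the other hand, $h=0$ and $\cE\ge0$ give
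\[
\cA_0(m_\beta)\ge\tfrac\beta2m_\beta^2+\ell_{m_\beta}(0)=\max g_1 .
\]
So $\cA_0(m_\beta)-\cA_0(m_\beta/2)$ is bounded below by a positive constant as $A\to0$, and $\limsup_{A\to0}\Lambda_c<1$. Together with $\Lambda_c\ge T$, this proves (ii).

(iii) Let $\delta=A+T\le\frac14$, $\E f=1-2\delta$ and $n=\ln(1/\delta)$. The level-one inequality \cite[Section 5.4]{od}, applied to $(1-f)/2$, gives $W(f)\le C\delta^2n$. In \eqref{eq:up} take $y=\frac12$ and $b=\frac n2+\sqrt{2hn}$. Using $\ln(1+\delta e^t)\le\delta+t_+$ and $\E(\theta-\sqrt{2n})_+\le\delta$, we get
\[
\E\ln2\cosh(b+\sqrt h\theta)-b(1-2\delta)=2\delta b+\E\ln\big(1+e^{-2b-2\sqrt h\theta}\big)\le C\delta\big(n+\sqrt{hn}\big).
\]
Maximizing over $h$ gives $T\Sigma(1-2\delta)\le C(\delta^2n+T\delta n+A^2)\le C\delta^2n$. Since $\Sigma(1)\ge0$, we conclude that $\Lambda_c\le C\delta\ln(1/\delta)$. By (i), $\Lambda_c\ge\delta/C$, and (iii) follows.
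\end{proof}

\begin{remark}
The horizon of \cite{lepre} is the age at which an RS retrieval solution ceases to exist, all other overlaps being zero. Ours requires a barrier against every route of escape, including those along which recent patterns condense. We do not claim that the two coincide.
\end{remark}

\section{Conclusions}\label{s:concl}

We have proved that the nonlinear part of Parisi's couplings contributes to the pressure exactly as an independent SK interaction, and we have computed the pressure of the trained network at every bound, temperature, age and overlap. The freezing line of the RS theory is exact, and the horizon is non-monotonic in the bound, as that theory suggests. The RS spin glass solution is not exact.

Several questions remain. We have not located the region in which the retrieval state is replica symmetric, nor evaluated the optimal bound, and the constant $c_0$ is not optimized. Theorem~\ref{th:univ} gives no rate of convergence and says nothing about basins of attraction. Since it only requires \eqref{eq:H}, it can be applied to other history-dependent synapses once their Walsh coefficients have been estimated.

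\appendix
\section{Detailed computations}

\subsection{Proof of Proposition \ref{pr:gauss}}\label{a:gauss}

We follow the adaptive interpolation of \cite{ccm2}. The use of transitivity and of the Brascamp-Lieb inequality to control the overlap comes from \cite{bm,ccm2} and the work on the SK model cited there.

\subsubsection*{The bipartite representation}

Group the patterns into classes $a$ of weight $w_a>0$ and size $P_a$, with $P_a/N\to\alpha_a>0$. Put $c_a=\beta w_a$, and set aside the constant $-\frac12\sum_a\alpha_ac_a$. Linearize the squares, and write the Gaussian variables of class $a$ as $\sqrt{\varrho_a}\,\bm u^a$, with $\bm u^a$ uniform on the sphere of radius $\sqrt{P_a}$.

At fixed $\varrho$, the exponent $\mathcal H(\bm\sigma,\bm u)$ is Gaussian with covariance $N\Xi+O(1)$, where
\[
\Xi=\sum_a\alpha_ad_a\,q\,q_a+\frac{\kappa^2}2q^2,\qquad d_a=c_a\varrho_a .
\]
Here $q$ and $q_a$ are the normalized overlaps of $\bm\sigma$ and $\bm u^a$, and at finite $N$ we read $\alpha_a$ as $P_a/N$. Let $\Pi_N(\varrho)$ be the quenched pressure. The pressure at fixed $\varrho$ concentrates, and it is Lipschitz in $(\sqrt{\varrho_a})_a$ with constant $O(\|g\|_{\rm op}/\sqrt N)$. So if $\Pi_N\to\Pi$, Laplace's method gives the limit
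\begin{equation}\label{eq:lap}
\sup_{\varrho>0}\Big\{\Pi(\varrho)+\sum_a\frac{\alpha_a}2(1-\varrho_a+\ln\varrho_a)\Big\}.
\end{equation}
Let $\ell^\circ$ be the analogue of $\ell_m$ for the uniform probability measure on a sphere. It is concave and Lipschitz in $L^1$ \cite{cm}. By \cite{tal},
\begin{equation}\label{eq:sph}
\ell^\circ(d_ap)+\frac{d_a}2=\inf_{b>d_aD_p(0)}\frac12\Big\{b-1-\ln b+\int_0^1\frac{d_a\,dq}{b-d_aD_p(q)}\Big\}.
\end{equation}
We shall prove that, with either $S_f$ or $S_f^*$,
\begin{equation}\label{eq:Pi}
\Pi(\varrho)=\inf_p\{S_f(p)+E_\varrho(p)\},\qquad E_\varrho(p):=\frac{\kappa^2}4\Big(1-\int p^2\Big)+\sum_a\alpha_a\Big(\ell^\circ(d_ap)+\frac{d_a}2\Big).
\end{equation}

\subsubsection*{The interpolating model}

Fix $r$ and $\epsilon>0$. Take paths $h,h^a$ with $\zeta_l=l/r$ whose increments $\Delta_l,\Delta_l^a$ are at least $\epsilon$. With independent standard Gaussian vectors $\bm\eta_l,\bm\eta_l^a$, let
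\[
X_{r-1}=\ln\sum_{\bm\sigma\in\Omega_N}\E_{\bm u}e^{\mathcal B},\qquad
\mathcal B=\sqrt{1-t}\,\mathcal H+\sum_{l=0}^{r-1}\Big(\sqrt{\Delta_l}\,\bm\eta_l\cdot\bm\sigma+\sum_a\sqrt{\Delta_l^a}\,\bm\eta_l^a\cdot\bm u^a\Big).
\]
For $l\ge1$ set $X_{l-1}=\zeta_l^{-1}\ln\E_le^{\zeta_lX_l}$, where $\E_l$ integrates the fields of level $l$. With $\Xi(1)$ the value of $\Xi$ at unit overlaps, define
\[
\varphi=\frac1N\E X_0-\frac12h_{r-1}-\frac12\sum_a\alpha_ah^a_{r-1}+\frac t2\Xi(1).
\]
From now on, averages refer to the joint law of spins and Gaussians tilted by the probability density $\exp(\mathcal B-\frac1r\sum_lX_l)$. Let $\mathcal F_l$ be generated by the Gaussians in $\mathcal H$ and the fields of level at most $l$. Put $\bm M_l=\E[\bm\sigma|\mathcal F_l]$ and $p_l=\E|\bm M_l|^2/N$, and define $p_l^a$ likewise. Since $\bm M_l$ is a martingale, $p$ is a path bounded by one, and so is each $p^a$. Guerra's differentiation formulas \cite{guerra} are
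\begin{equation}\label{eq:der}
\partial_{h_l}\varphi=-\frac{p_l}{2r},\qquad \partial_{h_l^a}\varphi=-\frac{\alpha_ap_l^a}{2r},\qquad \partial_t\varphi=\frac1{2r}\sum_l\E^{(l)}\Xi .
\end{equation}
Under $\E^{(l)}$ the two replicas are independent given $\mathcal F_l$, so that $\E^{(l)}q=p_l$ and $\E^{(l)}q_a=p_l^a$.

\subsubsection*{Fluctuations of the overlap}

We claim that $\sum_l\Var^{(l)}(q)\le3+o(1)$, uniformly in $t$ and in the paths. Condition on $(\bm\sigma,\bm u)$. Each $X_l$ is convex, so the Gaussians have a density $e^{-V}$ with $\nabla^2V\ge I$. The Brascamp-Lieb inequality gives $\Var(\bm\eta_j\cdot\bm\sigma)\le N$. Permutations within groups and rotations of the spheres act transitively on the spins and preserve the model. The conditioning therefore does not affect the joint law of the scalar quantities used below.

Let $Q_l=\bm\sigma\cdot\bm M_l/N$. Let $\partial_j$ be the derivative in $\bm\eta_j$ along $\bm\sigma/(N\sqrt{\Delta_j})$. Then $\partial_jX_l=Q_l\bm1_{\{j\le l\}}$, and
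\[
\partial_jV=\frac{\bm\eta_j\cdot\bm\sigma}{N\sqrt{\Delta_j}}-1+\frac1r\sum_{l'\ge j}Q_{l'} .
\]
Integration by parts gives
\[
\E\,\partial_jQ_l=\Cov(Q_l,\partial_jV)=\frac1r\sum_{l'\ge j}\Cov(Q_l,Q_{l'})+O\big((\epsilon N)^{-1/2}\big).
\]
The left side vanishes for $j>l$. Hence $\Cov(Q_l,Q_{l'})=o(1)$ for $l'>l$, and $r\,\E\partial_lQ_l=\Var Q_l+o(1)$.

Now $\partial_lQ_l=\bm\sigma^\top\mathsf H_l\bm\sigma/N^2$, where $\mathsf H_l$ is the Hessian of $X_l$ in the field acting on $\bm\sigma$. It satisfies
\[
\mathsf H_{r-1}=\Cov(\bm\sigma|\mathcal F_{r-1}),\qquad \mathsf H_{l-1}=\E[\mathsf H_l|\mathcal F_{l-1}]+\zeta_l\Cov(\bm M_l|\mathcal F_{l-1}).
\]
So $r\mathsf H_l\ge\Cov(\bm\sigma|\mathcal F_l)$, and
\[
\Var^{(l)}(q)=\Var Q_l+N^{-2}\E\,\bm\sigma^\top\Cov(\bm\sigma|\mathcal F_l)\bm\sigma\le2\Var Q_l+o(1).
\]
For $l\le r-2$ we have $\Var Q_l\le\Var(Q_{l+1}-Q_l)+o(1)\le p_{l+1}-p_l+o(1)$. Summing, and using $\Var^{(r-1)}(q)\le1$, proves the claim.

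\subsubsection*{The sum rule}

By the claim and Cauchy-Schwarz, the overlaps in \eqref{eq:der} can be replaced by their means at a cost $O(r^{-1/2})+o(1)$. Start at $t=0$ with all increments equal to $\epsilon$. Let $h,h^a$ evolve with velocities that are paths depending continuously on $(p,p^a)$; a solution exists by Peano's theorem. At $t=1$ the model factorizes over the groups and the spheres. Integrating \eqref{eq:der} and using (c), we obtain
\begin{align*}
\Pi_N={}&\E\ell_f(h(1))+\sum_a\alpha_a\ell^\circ(h^a(1))+\frac{\Xi(1)}2\\
&+\frac12\int_0^1\!dt\int\Big[\dot hp+\sum_a\alpha_a(\dot h^a-d_ap)p^a-\frac{\kappa^2}2p^2\Big]+O(r^{-1/2}+r\epsilon)+o(1),
\end{align*}
where $h(1)$ is the path at time $t=1$. We let $N\to\infty$, then $\epsilon\to0$, then $r\to\infty$.

For the upper bound, fix an $r$-step path $\bar p$ and choose
\[
\dot h^a=d_a\bar p,\qquad \dot h=\sum_a\alpha_ad_ap^a+\frac{\kappa^2}2(p+\bar p).
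\]
The bracket becomes $\dot h\bar p-\frac{\kappa^2}2\bar p^2$, and $h(1)\ge\kappa^2\bar p/2$. Thus $\Pi_N\le S_f^*(\bar p)+E_\varrho(\bar p)$ up to the errors. A general $\bar p$ can be rounded down to $r$ steps. This raises the right side by at most $O(1/r)$, as one sees by replacing each $h$ with $\max\{h,\kappa^2\bar p/2\}$.

For the lower bound, fix a number $c$ below the infimum in \eqref{eq:Pi}. For each $r$-step $p$ there is an $r$-step $\mathsf h$ with
\[
\E\ell_f(\mathsf h)+\frac12\int p\,\mathsf h+E_\varrho(p)>c .
\]
This condition is open in $p$ and convex in $\mathsf h$, so a partition of unity gives a continuous choice $\mathsf h(p)$. Take $\dot h=\mathsf h(p)$ and $\dot h^a=d_ap$. Jensen's inequality in $t$, for the concave functions $\ell_m$ and $\ell^\circ$, gives $\Pi_N\ge c$ up to the errors. Since $S_f^*\le S_f$, both versions of \eqref{eq:Pi} follow.

\subsubsection*{Optimization over the radii}

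Insert \eqref{eq:Pi} and \eqref{eq:sph} in \eqref{eq:lap}, with $b=\varrho_aB_a$, and restore the constant. The limit becomes
\[
\sup_{\varrho>0}\ \inf_{p,\ B_a>c_aD_p(0)}\Big\{\mathcal J(p,B)+\frac12\sum_a\alpha_a\varrho_a(B_a-1)\Big\},
\]
where
\[
\mathcal J(p,B)=S_f(p)+\frac{\kappa^2}2\int_0^1D_p+\frac12\sum_a\alpha_a\Big[\int_0^1\frac{c_a\,dq}{B_a-c_aD_p(q)}-\ln B_a-c_a\Big].
\]
This function is jointly convex in $B$ and in the law of $p$. Indeed, $D_p$ is affine in that law. In $S_f$ one may take $h=\vartheta(p)$ with $\vartheta\ge0$ nondecreasing, and in $S_f^*$ one adds the condition $\vartheta(q)\ge\kappa^2q/2$. For fixed $\vartheta$, the term $\int p\,\vartheta(p)$ is affine in the law, and $\ell_m(\vartheta(p))$ is convex by (a). A supremum of convex functions is convex.

The $\varrho_a$ are thus Lagrange multipliers for the constraints $B_a\le1$ in a convex problem. Allowing $\varrho_a=0$ does not change the supremum of the concave dual function. Slater's condition holds at $B_a=\frac12$ and a constant $p<1$ close to one. By strong duality, the limit is the infimum of $\mathcal J$ subject to $B_a\le1$. Since $\mathcal J$ decreases in $B$, we may take $B_a=1$, which gives $\cP_w(f)$. \qed

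\subsection{The curvature bound}\label{a:curv}

Let $h\ge\kappa^2p/2$ and $D=1-\int p$. We show that $\Phi_h''\le\max\{4/\kappa,8\pi D\}$. By (a), we may assume $u:=2D<1$. Then $p(u)\ge\frac12$, so $h(u)\ge\kappa^2/4$.

The recursion \eqref{eq:rec} solves Parisi's equation $-\partial_t\phi=\frac12(\phi''+\nu(t)\phi'^2)$, where $\nu$ is the distribution function of $h$. We have $|\phi'|\le1$ and $|\phi''|\le1$, and $\nu(t)\le u$ for $t<h(u)$. Let $t_0=\min\{h(u),(2\pi u)^{-2}\}$ and $e(s)=\|\phi''(t_0-s,\cdot)\|_\infty$. Differentiating Duhamel's formula for $\phi'$ gives
\[
e(s)\le s^{-1/2}+u\int_0^s(s-s')^{-1/2}e(s')\,ds' .
\]
Hence $M=\sup_{s\le t_0}\sqrt s\,e(s)$ satisfies $M\le1+\pi u\sqrt{t_0}\,M\le1+M/2$. Therefore $\Phi_h''\le e(t_0)\le2/\sqrt{t_0}$, which gives the claim. \qed

\end{document}
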